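\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Accumulation points of roots: a short proof]
{A short proof of the description of accumulation points of roots for type $(n-1,1)$ Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F55, 51F15}

\begin{abstract}
We give a short proof of the theorem of Higashitani, Mineyama and Nakashima, and of Dyer, Hohlweg and Ripoll, which determines the accumulation points of normalized roots of a Coxeter group of type $(n-1,1)$. The main step is a counting argument: an isotropic vector whose orbit stays in the positive cone pairs nonnegatively with infinitely many positive roots. We also prove that every orbit in the set of accumulation points is dense. The only fact on Coxeter groups which we quote is that each root is positive or negative.
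\end{abstract}

\maketitle

\section{Introduction}

The roots of an infinite Coxeter group form a discrete set, but their directions accumulate. Hohlweg, Labb\'e and Ripoll \cite{hlr} showed that the limiting directions are isotropic and that their orbits never leave the cone spanned by the simple roots. In \cite[Section 3.2]{hlr}, they conjectured that these two conditions are also sufficient. For bilinear forms of signature $(n-1,1)$, this was established by Higashitani, Mineyama and Nakashima \cite{hmn} and, independently, by Dyer, Hohlweg and Ripoll \cite{dhr}. The purpose of this paper is to give a direct and elementary proof.

Let $(W,S)$ be a Coxeter system with $S=\{s_1,\ldots,s_n\}$, and let $m_{ij}$ be the order of $s_is_j$. Take a Euclidean space $V$ with orthonormal basis $\Delta=\{\alpha_1,\ldots,\alpha_n\}$, and a symmetric bilinear form $B$ on $V$ with
\[
B(\alpha_i,\alpha_j)=-\cos(\pi/m_{ij}) \ \text{ if } m_{ij}<\infty,
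\qquad
B(\alpha_i,\alpha_j)\le -1 \ \text{ if } m_{ij}=\infty .
\]
For a vector $\beta$ with $B(\beta,\beta)=1$, put $s_\beta(v)=v-2B(v,\beta)\beta$. Then $s_i\mapsto s_{\alpha_i}$ defines an action of $W$ on $V$ preserving $B$. The elements of $\Phi=W(\Delta)$ are the \emph{roots}. Each root $\beta$ satisfies $B(\beta,\beta)=1$, and $s_\beta$ belongs to $W$ because $s_{w(\alpha)}=ws_\alpha w^{-1}$. Let $V^+$ be the cone of nonnegative linear combinations of $\Delta$, and let $\Phi^+=\Phi\cap V^+$. We use the standard fact
\begin{equation}\label{eq:sign}
\Phi=\Phi^+\sqcup(-\Phi^+);
\end{equation}
see \cite[Section 5.4]{hum}, and \cite{kra} or \cite[Section 1]{hlr} when values less than $-1$ occur.

Suppose that $W$ is irreducible and that $B$ has signature $(n-1,1)$. Let $|\cdot|_1$ be the linear form used in \cite{hmn}, which is positive on $\Delta$ and is recalled in Section \ref{sec:prep}. We write $\wh v=v/|v|_1$ whenever $|v|_1\ne0$, and we set
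\[
\wh Q=\{x\in V : |x|_1=1,\ B(x,x)=0\}.
\]
The group $W$ acts on $\wh Q$ by $w\cdot x=\wh{w(x)}$. Let $E$ be the set of accumulation points of the \emph{normalized roots} $\wh\beta$, $\beta\in\Phi$. We prove the following two theorems.

\begin{thm}[{\cite[Theorem 1.2]{hmn}, \cite[Theorem 4.10]{dhr}}]\label{thm:main}
Let $W$ be irreducible of rank $n$, and let $B$ have signature $(n-1,1)$.
\begin{itemize}
\item[(a)] If $\wh Q\subset\conv(\wh\Delta)$, then $E=\wh Q$.
\item[(b)] Otherwise, $\wh Q\setminus\conv(\wh\Delta)$ has connected components $D_1,\ldots,D_m$ with $1\le m\le n$, and $E=\wh Q\setminus\bigcup_{i=1}^m W\cdot D_i$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{hmn}, \cite[Theorem 3.1]{dhr}}]\label{thm:orbit}
Under the same hypotheses, $\overline{W\cdot x}=E$ for every $x\in E$.
\end{thm}

The idea for Theorem \ref{thm:main} is the following. If $x\in\wh Q$ and $W\cdot x\subset\conv(\wh\Delta)$, then a counting argument gives infinitely many positive roots $\beta$ with $B(x,\beta)\ge0$. Their normalizations accumulate at a point $y\in\wh Q$ with $B(x,y)\ge0$, and in signature $(n-1,1)$ this forces $y=x$.

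\begin{rem}
The proof in \cite{hmn} uses a length metric on $\wh Q$, expansion estimates, a separate argument in rank $3$, and an induction on the rank with several cases. The proof in \cite{dhr} rests on Dyer's results \cite[Theorems 5.1 and 5.4]{dyer}, which identify the closure of the imaginary cone with $\bigcap_{w\in W}w(V^+)$ and with the convex cone spanned by $E$. Those results hold in every signature, and they contain most of the difficulty of Theorem \ref{thm:main}. Chen and Labb\'e \cite{cl} relate the theorem to Maxwell's work on ball packings, by way of limit directions of weights. The identification of $E$ with the limit set of a hyperbolic reflection group in \cite{hpr} is deduced from \cite{dhr}. None of these tools is used below. All ranks, and all positions of $\wh Q$ relative to $\conv(\wh\Delta)$, are treated at once.
\end{rem}

\begin{rem}
Our counting argument (Proposition \ref{prop:key}) adapts the classical descent which characterizes the Tits cone; see \cite[Proposition 3.12]{kac}. That descent counts the positive roots with $B(x,\beta)>0$. For $x\in\bigcap_w w(V^+)$, their number is known to be finite exactly when $x$ lies in the imaginary cone \cite{dyer,fu}. Fu, Reeves and Xu \cite{frx} analyze the finite case by means of affine reflection subgroups, and the infinite descents are studied in \cite{fglrxz}. One could derive Proposition \ref{prop:key} from this dichotomy. Our simplification is to count the roots with $B(x,\beta)=0$ as well, breaking ties by the sign of $\beta$. Then the descent never stops, and no dichotomy or affine subgroup is needed. The statements in Section \ref{sec:prep} are known, and we prove them to keep the paper self-contained.
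\end{rem}

The paper is arranged as follows. Section \ref{sec:prep} contains the elementary properties of $\wh Q$ and $E$. Theorem \ref{thm:orbit} is proved in Section \ref{sec:orbit}. Theorem \ref{thm:main} is proved, independently of it, in Section \ref{sec:main}, which ends with a derivation of \cite[Conjecture 3.9]{hlr} in signature $(n-1,1)$.

\section{The normalized action and the set $E$}\label{sec:prep}

In this section, we fix the normalization and prove the two lemmas needed later.

\begin{assume}\label{assume}
Except in Proposition \ref{prop:key}, the group $W$ is irreducible and $B$ has signature $(n-1,1)$.
\end{assume}

We begin with a consequence of \eqref{eq:sign} which does not depend on this assumption. Let $\alpha\in\Delta$. A positive root $\beta\neq\alpha$ is not a multiple of $\alpha$, so it has a positive coordinate which $s_\alpha$ does not change. Hence $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$, and
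\begin{equation}\label{eq:flip}
s_\alpha(\Phi^+)=(\Phi^+\setminus\{\alpha\})\cup\{-\alpha\}.
\end{equation}

\subsection{The action of $W$ on $\wh Q$}

Regard $B$ as a matrix, and let $-\lambda$ be its negative eigenvalue. The Perron--Frobenius theorem, applied to the nonnegative irreducible matrix $I-B$, gives a unit eigenvector $o$ of $B$ for $-\lambda$ with positive coordinates. As in \cite{hmn}, let $|v|_1$ be the Euclidean inner product of $v$ with $o$, and put $V_i=\{v\in V:|v|_1=i\}$ for $i=0,1$. The hyperplane $V_0$ is spanned by the eigenvectors for the positive eigenvalues. Thus
\begin{equation}\label{eq:norm}
|\alpha|_1>0 \text{ for all }\alpha\in\Delta,
\quad\text{and}\quad
B\text{ is positive definite on }V_0 .
\end{equation}
In particular, $\conv(\wh\Delta)=V^+\cap V_1$, and every nonzero isotropic vector can be normalized. So $w\cdot x=\wh{w(x)}$ is a well-defined action on $\wh Q$. Since $B(o,v)=0$ for $v\in V_0$, we also see that
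\begin{equation}\label{eq:sphere}
\wh Q=\{o+v : v\in V_0,\ B(v,v)=\lambda\}
\end{equation}
is an ellipsoid of dimension $n-2$.

\begin{lem}[{cf.\ \cite[Section 2]{hmn}}]\label{lem:cone}
Let $x\in\wh Q$.
\begin{itemize}
\item[(a)] If $y\in\wh Q$ and $y\ne x$, then $B(x,y)<0$.
\item[(b)] For every $w\in W$, we have $|w(x)|_1>0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $x-y\in V_0\setminus\{0\}$, we have $0<B(x-y,x-y)=-2B(x,y)$.

(b) By induction on the length of $w$, it suffices to treat $z=s_\alpha(x)$ with $\alpha\in\Delta$. If $B(x,\alpha)=0$, then $z=x$. Otherwise $|z|_1B(x,\wh z)=B(x,z)=-2B(x,\alpha)^2<0$. As $B(x,\wh z)\le0$ by (a), we get $|z|_1>0$.
\end{proof}

\subsection{Accumulation points of normalized roots}

\begin{lem}[{cf.\ \cite[Theorem 2.7]{hlr}}]\label{lem:finite}
For each $R>0$, only finitely many positive roots $\beta$ satisfy $|\beta|_1\le R$.
\end{lem}

\begin{proof}
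Put $\mu=\min_{\alpha\in\Delta}|\alpha|_1$. Let $\beta=\sum_{\alpha\in\Delta}c_\alpha\alpha\in\Phi^+\setminus\Delta$ satisfy $|\beta|_1\le R$. Since $\sum c_\alpha\le R/\mu$ and $\sum c_\alpha B(\beta,\alpha)=B(\beta,\beta)=1$, some $\alpha\in\Delta$ has $B(\beta,\alpha)\ge\mu/R$. The root $s_\alpha(\beta)$ is positive by \eqref{eq:flip}, and
\[
0<|s_\alpha(\beta)|_1\le|\beta|_1-2\mu^2/R .
\]
Repeating this, we carry $\beta$ into $\Delta$ by at most $R^2/(2\mu^2)$ simple reflections. This leaves finitely many possibilities for $\beta$.
\end{proof}

\begin{cor}[{cf.\ \cite[Theorem 2.7 and Proposition 3.1]{hlr}}]\label{cor:easy}
The set $E$ is a closed $W$-invariant subset of $\wh Q\cap\conv(\wh\Delta)$.
\end{cor}

\begin{proof}
A set of accumulation points is closed. Let $x\in E$, and take distinct positive roots $\beta_k$ with $\wh{\beta_k}\to x$. All $\wh{\beta_k}$ lie in $\conv(\wh\Delta)$, and $B(\wh{\beta_k},\wh{\beta_k})=|\beta_k|_1^{-2}\to0$ by Lemma \ref{lem:finite}. Hence $x\in\wh Q\cap\conv(\wh\Delta)$. For $w\in W$, the normalized roots $\wh{w(\beta_k)}$ are distinct and converge to $w\cdot x$, so $w\cdot x\in E$.
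\end{proof}

\section{A proof of Theorem \ref{thm:orbit}}\label{sec:orbit}

The argument of this section is the usual one for limit sets of Kleinian groups, applied to reflections.

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Corollary \ref{cor:easy} gives $\overline{W\cdot x}\subset E$. Conversely, let $y\in E$. We may assume that $y\neq x$. Take distinct positive roots $\beta_k$ with $\wh{\beta_k}\to y$. Since $|\beta_k|_1\to\infty$ by Lemma \ref{lem:finite}, we have
\[
\frac{s_{\beta_k}(x)}{|\beta_k|_1^2}
=\frac{x}{|\beta_k|_1^2}-2B(x,\wh{\beta_k})\,\wh{\beta_k}
\ \longrightarrow\ -2B(x,y)\,y .
\]
The limit is a positive multiple of $y$ by Lemma \ref{lem:cone} (a). Therefore $s_{\beta_k}\cdot x\to y$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:main}

The next proposition is the main step. It holds for every $W$ and $B$, without Assumption \ref{assume}.

\begin{prop}\label{prop:key}
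Let $x\in V\setminus\{0\}$ satisfy $B(x,x)=0$ and $w(x)\in V^+$ for all $w\in W$. Then $B(x,\beta)\ge0$ for infinitely many $\beta\in\Phi^+$.
\end{prop}

\begin{proof}
Let
\[
T=\{\beta\in\Phi : B(x,\beta)>0\}\cup\{\beta\in\Phi^+ : B(x,\beta)=0\}.
\]
If $\beta\in T$, then $-\beta\notin T$. We have to show that $T\cap\Phi^+$ is infinite. Suppose that it is finite, and choose $w\in W$ for which $T\cap w(\Phi^+)$ has the fewest elements.

Then no $\beta=w(\alpha)$ with $\alpha\in\Delta$ lies in $T$. Indeed, by \eqref{eq:flip}, the set $ws_\alpha(\Phi^+)$ is obtained from $w(\Phi^+)$ by replacing $\beta$ with $-\beta$, and this would lower the count if $\beta\in T$. In particular, $B(x,\beta)\le0$ for all $\beta\in w(\Delta)$.

Since $w^{-1}(x)\in V^+$, we can write $x=\sum_{\beta\in w(\Delta)}c_\beta\beta$ with all $c_\beta\ge0$. In the sum
\[
0=B(x,x)=\sum_{\beta\in w(\Delta)}c_\beta B(x,\beta)
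\]
no term is positive, so every term vanishes. Thus each $\beta$ with $c_\beta>0$ satisfies $B(x,\beta)=0$, and it is a negative root because $\beta\notin T$. Hence $x\in -V^+$. This is impossible, since $x\in V^+\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that the following conditions on $x\in\wh Q$ are equivalent:
\begin{itemize}
\item[(i)] $x\in E$;
\item[(ii)] $W\cdot x\subset\conv(\wh\Delta)$;
\item[(iii)] $B(x,\beta)\ge0$ for infinitely many $\beta\in\Phi^+$.
\end{itemize}
Corollary \ref{cor:easy} says that (i) implies (ii). If (ii) holds, then $w(x)\in V^+$ for all $w\in W$ by Lemma \ref{lem:cone} (b), and Proposition \ref{prop:key} gives (iii). Assume (iii). The normalizations of these roots are distinct points of the compact set $\conv(\wh\Delta)$, so they accumulate at some $y\in E\subset\wh Q$. By continuity, $B(x,y)\ge0$. Lemma \ref{lem:cone} (a) now gives $x=y\in E$.

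The equivalence of (i) and (ii) means that
\[
E=\wh Q\setminus W\cdot\bigl(\wh Q\setminus\conv(\wh\Delta)\bigr),
\]
which is the formula for $E$ in both (a) and (b).

It remains to bound the number $m$ of components. If $n=2$, then $\wh Q$ has only two points by \eqref{eq:sphere}. Let $n\ge3$. The set $\wh Q\setminus\conv(\wh\Delta)$ is the union, over $\alpha\in\Delta$, of the parts of $\wh Q$ on which the $\alpha$-coordinate is negative. Each part is the intersection of an ellipsoid of positive dimension with an open half-space, so it is connected or empty. Therefore $m\le n$.
\end{proof}

\begin{rem}
Irreducibility served only to make $|\cdot|_1$ positive on $\Delta$. The proofs work for any linear form satisfying \eqref{eq:norm}, if in \eqref{eq:sphere} we take for $o$ the point of $V_1$ which is $B$-orthogonal to $V_0$ and put $\lambda=-B(o,o)$. Such a form also exists when $W$ is reducible of type $(n-1,1)$. In that case the Perron--Frobenius eigenvector is nonnegative, and we may perturb it to a positive vector because the second condition in \eqref{eq:norm} is open.
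\end{rem}

We close by recovering the application of the two theorems which is given in \cite{hmn}.

\begin{rem}
For $\Delta_I\subset\Delta$, let $W_I$ be the corresponding parabolic subgroup, let $E_I$ be the set of accumulation points of its normalized roots, and put $\wh Q_I=\wh Q\cap\spn(\Delta_I)$. Following \cite{hlr}, call $\Delta_I$ \emph{generating} if $\wh Q_I\subset\conv(\wh\Delta)$. Let $F_0$ be the union of the sets $W\cdot\wh Q_I$ over all generating $\Delta_I$. Then \cite[Conjecture 3.9]{hlr} asserts that $E_I=\wh Q_I$ for generating $\Delta_I$, and that $E=\overline{F_0}$. Under Assumption \ref{assume}, we obtain both statements as follows.

\begin{itemize}
\item Clearly $E_I\subset\wh Q_I$. Let $\Delta_I$ be generating and let $x\in\wh Q_I$. Since $W_I\cdot x\subset\wh Q_I$, Lemma \ref{lem:cone} (b) shows that $W_I(x)\subset V^+\cap\spn(\Delta_I)$. Proposition \ref{prop:key}, applied to $W_I$, yields infinitely many positive roots $\beta$ of $W_I$ with $B(x,\beta)\ge0$. As above, their normalizations accumulate at $x$. Hence $x\in E_I$.

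\item It follows that $F_0$ is a $W$-invariant subset of $E$. By Theorem \ref{thm:orbit}, it is enough to see that $F_0\ne\emptyset$. Choose $\Delta_I$ minimal with $\wh Q_I\neq\emptyset$. On the span of a proper subset of $\Delta_I$, the form $B$ has no nonzero isotropic vector and takes the value $1$ on simple roots, so it is positive definite. Write $x\in\wh Q_I$ as $u-v$, where $u,v\in V^+$ have disjoint supports. Then $u\ne0$ and $B(u,v)\le0$. If $v\ne0$, both supports are proper subsets of $\Delta_I$, whence $0=B(x,x)\ge B(u,u)+B(v,v)>0$, which is absurd. So $x\in V^+$. Thus $\Delta_I$ is generating and $F_0\neq\emptyset$.
\end{itemize}
\end{rem}

\end{document}
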